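\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\OPT}{\mathrm{OPT}}

\begin{document}
\title{Nearly Tight Composition Theorems for\\ Mechanisms with Admission}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study $m$ simultaneous smooth mechanisms to which bidders are admitted at random, after they have chosen their bids. Hoefer, Kesselheim and Kodric bounded the price of anarchy of such oblivious bidding for independent and for everybody-or-nobody admission. We prove one composition theorem that covers both models and strengthens both bounds. For lattice-submodular valuations and everybody-or-nobody admission, it improves the price of anarchy by a factor of $4/\lambda$, where $\lambda$ is the smoothness parameter. The remaining loss of $\e/(\e-1)$ is optimal. For item bidding with XOS valuations, the earlier theorem loses the correlation gap, which is polynomial in $m$. We reduce the loss to $O(\log^3 m/(\log\log m)^2)$ and show that $\Omega((\log m/\log\log m)^3)$ is unavoidable. For XOS valuations with binary clauses, the loss is $\Theta((\log m/\log\log m)^2)$.
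\end{abstract}

\section{Introduction}

Many markets sell their goods through simple auctions that run side by side. The smoothness framework of Syrgkanis and Tardos~\cite{ST} explains why this works well. If every auction is weakly $(\lambda,\mu_1,\mu_2)$-smooth and valuations are XOS, then the whole market has price of anarchy at most $\kappa/\lambda$, where throughout
\[
\kappa=\mu_2+\max(1,\mu_1).
\]

Hoefer, Kesselheim and Kodric~\cite{HKK} asked how much of this guarantee survives when access to the auctions is unreliable. In their model, a bidder is admitted to each mechanism only with some probability. She ignores this and runs a single no-regret algorithm in all rounds. Her welfare is nevertheless compared with an optimum that knows all admissions.

They proved two composition theorems. If all admissions are independent, the price of anarchy is at most $\gamma\kappa/\lambda$, where $\gamma$ is the correlation gap of the valuations. If each mechanism admits everybody or nobody and valuations are lattice-submodular, it is at most $\frac{4\e}{\e-1}\kappa/\lambda^2$.

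Two questions remain. The first is whether correlated admission really costs a second factor of $1/\lambda$. The second concerns XOS valuations, the natural domain of smooth composition. On $m$ items their correlation gap is $\Omega(\sqrt m\log\log m/\log m)$, as the maximum of $\sqrt m$ disjoint counting functions shows (see~\cite{ADSY}). The lower bound on the price of anarchy in~\cite{HKK} is only $\Omega(\log m/\log\log m)$. We answer the first question, and we answer the second up to a factor of $\log\log m$.

\subsection{Our Contribution}

In Section~\ref{sec:comp} we consider \emph{two-stage admission}, which contains both earlier models. We bound the price of anarchy by $\Gamma\kappa/\lambda$, where $\Gamma$ is a parameter of the valuations that we call the \emph{planning gap}. It never exceeds the correlation gap. For lattice-submodular valuations we obtain $\frac{\e}{\e-1}\kappa/\lambda$, and the constant is optimal. For first-price auctions with everybody-or-nobody admission, the bound drops from about $15.84$ to less than $2.51$.

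In Section~\ref{sec:xos} we show that the planning gap can be exponentially smaller than the correlation gap. For XOS valuations on $m$ items it is $O(\log^3m/(\log\log m)^2)$. For everybody-or-nobody admission, the theorems of~\cite{HKK} give no bound for this class. Our deviation does not sample each mechanism independently. The bidder simulates the optimum, looks at a small random part of her simulated bundle, and samples from the resulting posterior.

In Section~\ref{sec:lower} we prove a lower bound of $\Omega((\log m/\log\log m)^3)$ in both earlier models. It holds for all single-item auctions and all oblivious bids. For binary clauses, our upper and lower bounds match at $\Theta((\log m/\log\log m)^2)$. We also address the extension to general independent types proposed in~\cite{HKK}. If one bidder's admissions may be correlated across mechanisms, the loss is $\Omega(\sqrt m)$ already for unit-demand bidders.

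One feature of~\cite{HKK} is not covered here. Their everybody-or-nobody proof also lets some bidders observe which mechanisms are open. Our theorem allows a bidder to observe only the private part of her admission.

\subsection{Related Work}

The closest work is~\cite{HKK}, from which we take the model. Composition through XOS clauses, and the device of sampling the types of the other bidders, are from~\cite{ST}. The correlation gap was studied in~\cite{ADSY,Agrawal}. The constant $\e/(\e-1)$ is also the adaptivity gap of stochastic submodular maximization over a matroid~\cite{AN}. Fujii~\cite{Fujii} studies the loss from players who see only their own types, in games with submodular welfare.

Polylogarithmic gaps for XOS functions and downward-closed constraints are known for stochastic probing~\cite{GNS,LLZ} and for prophet inequalities~\cite{Rub,RS,Zhang}. In probing, the benchmark must explore the random elements. In prophet inequalities, the algorithm may react to them. We compare a bidder who sees nothing with a benchmark that sees everything, and the answer is different. For binary instances both of those gaps are $\Theta(\log m/\log\log m)$~\cite{LLZ,Zhang}, whereas ours is the square of this. Non-adaptive selection against an omniscient benchmark is studied for additive and submodular objectives in~\cite{DKP}.

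Several of our tools are borrowed. The upper bound combines conditioning with an entropy potential, as in correlation rounding~\cite{BRS,RT}, with a sequential coupling in the style of Marton~\cite{Marton}. The reduction to a single weight class is standard, see~\cite{Rub,LLZ}. The lower bound samples vertices from an orthogonality graph, as in the Ramsey constructions of Conlon and Ferber~\cite{CF}, and uses a container argument in the tradition of~\cite{KW,AR}. The idea of layers in which light items encode the choices among heavy items is due to Rubinstein and Singla~\cite{RS} and was refined by Zhang~\cite{Zhang}.

\section{Model and Preliminaries}

There are $n$ bidders and $m$ mechanisms. Mechanism $j$ maps a bid vector to an outcome $f_j\in\calX_j\subseteq\prod_i\calX_{i,j}$ and to payments $p_{i,j}\ge0$. Each $\calX_{i,j}$ is finite and contains a losing outcome $\bot$. The bid $0$ always yields $\bot$ and costs nothing. The utility $u_i$ of bidder $i$ is her value $v_i$ for her vector of outcomes, minus her payments. We let $N=\max_i\sum_j(|\calX_{i,j}|-1)$, so $N=m$ for single-item auctions.

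Bidder $i$ is admitted to mechanism $j$ if $G_jC_{i,j}=1$. Otherwise her bid there is replaced by $0$. The $G_j$ and $C_{i,j}$ are mutually independent Bernoulli variables with means $g_j$ and $c_{i,j}$. We call this \emph{two-stage admission}, and we call $j$ \emph{open} if $G_j=1$. Independent admission is the case $g_j\equiv1$, and everybody-or-nobody admission is the case $c_{i,j}\equiv1$.

Let $R_i$ be the set of mechanisms that admit $i$, and let $q_{i,j}=g_jc_{i,j}$. Pairs with $q_{i,j}=0$ are ignored. For an outcome vector $y$, we obtain $y^R$ by replacing the coordinates outside $R$ with $\bot$. The benchmark $\OPT$ is the expected maximum of $\sum_iv_i(x_i)$ over all $x\in\prod_j\calX_j$ with $x_i=x_i^{R_i}$ for every $i$.

\paragraph{Oblivious Learning}
A random bid profile $b$ is \emph{oblivious} if it is independent of $(G,C)$. It is an \emph{equilibrium} if no bidder gains in expectation by switching to a fixed bid vector. These equilibria describe the limits of oblivious no-regret learning~\cite{HKK}. The price of anarchy is the worst ratio between $\OPT$ and their expected welfare.

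Our upper bounds also hold if each $b_i$ is a function of $(C_{i,j})_j$ and of a common random signal that is independent of $(G,C)$. Under independent admission, this includes bidders who see their own admissions.

\paragraph{Smoothness}
Consider profiles $w$ of functions $w_i\colon\calX_{i,j}\to\mathbb R_{\ge0}$ with $w_i(\bot)=0$. Mechanism $j$ is \emph{weakly $(\lambda,\mu_1,\mu_2)$-smooth} if for every $w$ there are randomized bids $b^*_{i,j}(w)$ with the following property. Let $U_{i,j}(w,\beta)$ be the expected utility of $i$, with value function $w_i$, for bidding $b^*_{i,j}(w)$ against $\beta_{-i}$. Then for every bid vector $\beta$ and every $x\in\calX_j$,
\begin{equation}\label{eq:smooth}
\sum_iU_{i,j}(w,\beta)\ge\lambda\sum_iw_i(x_i)-\mu_1\sum_ip_{i,j}(\beta)-\mu_2\sum_ih_{i,j}(\beta).
\end{equation}
Here $h_{i,j}(\beta)$ is the largest payment of $i$ consistent with her bid $\beta_i$ and the outcome $f_j(\beta)$. If $\mu_2>0$, we make the no-overbidding assumption $\E[\sum_jh_{i,j}]\le\E[v_i]$, as in~\cite{ST,HKK}. The first-price auction is weakly $(1-1/\e,1,0)$-smooth~\cite{ST}.

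\paragraph{Valuation Functions}
A \emph{clause} is a function $a(y)=\sum_ja_j(y_j)$ with $a_j\ge0$ and $a_j(\bot)=0$. A valuation is \emph{XOS} if it is the maximum of finitely many clauses. It is \emph{binary XOS} if all the $a_j$ take values in $\{0,1\}$.

Suppose that each $\calX_{i,j}$ is a lattice with least element $\bot$. We call $v$ \emph{lattice-submodular} if it is monotone, vanishes at $\bot$, and satisfies $v(t\vee y)-v(y)\ge v(t\vee z)-v(z)$ for all $t$ and all $y\preceq z$. Such a valuation is XOS~\cite{ST}. A clause that is tight at $x$ is given by $a_j(y_j)=v(x_{<j},y_j\wedge x_j,\bot,\dots)-v(x_{<j},\bot,\dots)$.

The \emph{correlation gap} $\gamma(v)$ is the supremum of $\E[v(X)]/\E[v(X')]$ over random vectors $X$, where $X'$ has independent coordinates with the same marginals as $X$. Lattice-submodular valuations satisfy $\gamma(v)\le\e/(\e-1)$ \cite[Lemma~1]{HKK}.

\section{Composition with Two-Stage Admission}\label{sec:comp}

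An oblivious deviation has to respect the marginals of the optimum, and it must not depend on the admissions. Nothing forces its coordinates to be independent of each other. The following definition uses this freedom.

\begin{definition}
A \emph{target} is a random pair $(R,X)$, where $R$ contains each $j\in[m]$ independently with some probability $q_j$, and $X=X^R$ is an outcome vector of one bidder. A \emph{plan} for it is a random vector $Y$, independent of $R$, such that each $Y_j$ has the law of $X_j$ given $j\in R$. The \emph{planning gap} $\Gamma(v)$ is the least $\Gamma$ such that every target has a plan with $\E[v(X)]\le\Gamma\cdot\E[v(Y^R)]$.
\end{definition}

If the plan has independent coordinates, then $Y^R$ is distributed as $X'$. Hence $\Gamma(v)\le\gamma(v)$.

\begin{theorem}\label{thm:comp}
Suppose that all valuations are XOS with planning gap at most $\Gamma$. Then the simultaneous composition of weakly $(\lambda,\mu_1,\mu_2)$-smooth mechanisms with two-stage admission has price of anarchy at most $\Gamma\cdot(\mu_2+\max(1,\mu_1))/\lambda$.
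\end{theorem}

\begin{corollary}\label{cor:sub}
For lattice-submodular valuations and two-stage admission, the price of anarchy is at most $\frac{\e}{\e-1}\kappa/\lambda$. For first-price auctions with monotone submodular valuations, it is at most $(\frac{\e}{\e-1})^2$.
\end{corollary}

The constant $\e/(\e-1)$ is optimal. Take one bidder and $\ell^2$ mechanisms, each admitting her with probability $1/\ell$. Each mechanism gives her, for free, one of $\ell$ colors of her choice, so it is weakly $(1,0,0)$-smooth. Her value is the number of distinct colors she receives. This is lattice-submodular on sets of colors. We have $\OPT=\E[\min(\ell,|R|)]=(1-o(1))\ell$. By concavity, an oblivious bid earns at most $\ell(1-(1-1/\ell)^\ell)$.

The proof of the theorem averages clauses over the admissions before it applies smoothness.

\begin{lemma}\label{lem:avg}
Let $v$ be XOS, and let $R$ be a random set with $\Pr[j\in R]=q_j$. For every outcome vector $y$ there are functions $W_j\ge0$ with $W_j(\bot)=0$ such that $\E[v(z^R)]\ge\sum_jq_jW_j(z_j)$ for all $z$, with equality for $z=y$.
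\end{lemma}

\begin{proof}
Let $a^R$ be a clause that is tight at $y^R$, and put $W_j=\E[a_j^R\mid j\in R]$. Take expectations in $v(z^R)\ge\sum_{j\in R}a^R_j(z_j)$, which is an equality for $z=y$. \qed
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:comp}.}
Let $X^*$ be an optimal outcome, as a function of the admissions. For each bidder $i$, the pair $(R_i,X_i^*)$ is a target. Fix a plan $Y_i$ with $\E[v_i(Y_i^{R_i})]\ge\E[v_i(X_i^*)]/\Gamma$. Let $W_{i,j}$ be the random functions that Lemma~\ref{lem:avg} provides for $y=Y_i$.

For each mechanism $j$ we define a distribution $D_j$ of triples $(C',x,w)$. Draw all admissions conditioned on $G_j=1$, and put $C'=(C_{i,j})_i$ and $x=X^*_j\in\calX_j$. If $C'_i=1$, draw $w_i$ from the law of $W_{i,j}$ given $Y_{i,j}=x_i$. Otherwise put $w_i\equiv0$. Given $C'_i=1$, the outcome $x_i$ has the law of $Y_{i,j}$, so $(x_i,w_i)$ has the law of $(Y_{i,j},W_{i,j})$. Therefore
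\begin{equation}\label{eq:value}
\sum_jg_j\E_{D_j}[w_i(x_i)]=\sum_jq_{i,j}\E[W_{i,j}(Y_{i,j})]=\E[v_i(Y_i^{R_i})]\ge\frac{\E[v_i(X^*_i)]}{\Gamma}.
\end{equation}

Bidder $i$ deviates as follows, using fresh randomness. She draws $Y_i$. For each $j$ she draws a profile $w$ from $D_j$ conditioned on $C'_i=1$ and $w_i=W_{i,j}$, and she bids $b'_{i,j}=b^*_{i,j}(w)$. The profile that she uses in mechanism $j$ thus has the law of $w$ under $D_j$ given $C'_i=1$.

Let $b$ be an equilibrium, and let $\beta_j=(C_{i,j}b_{i,j})_i$ be the bids that mechanism $j$ receives if it is open. Let $z_{i,j}$ and $\pi_{i,j}$ be the outcome and the payment of $i$ when she bids $b'_{i,j}$ against $\beta_{-i,j}$. Under the deviation she receives $z_i^{R_i}$ and pays $\sum_{j\in R_i}\pi_{i,j}$. The triple $(Y_i,z_i,\pi_i)$ is independent of $R_i$. So Lemma~\ref{lem:avg} gives
\begin{align*}
\E[u_i(b_i',b_{-i})]&\ge\sum_jq_{i,j}\E[W_{i,j}(z_{i,j})-\pi_{i,j}]\\
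&=\sum_jg_j\E[C'_i\,U_{i,j}(w,\beta_j)]\;\ge\;\sum_jg_j\E[U_{i,j}(w,\beta_j)].
\end{align*}
In the second line, $(C',x,w)\sim D_j$ is independent of $\beta_j$. The last step holds because $C'_i=0$ implies $w_i\equiv0$ and hence $U_{i,j}\le0$.

The distribution of $(w,\beta_j)$ is now the same for all bidders. We may therefore sum over $i$ and apply~\eqref{eq:smooth} to $w$, $\beta_j$ and $x$. Since $\beta_j$ is independent of $G_j$, the term $g_j\E[p_{i,j}(\beta_j)]$ is the expected equilibrium payment of $i$ in $j$, and likewise for $h_{i,j}$.

Let $\mathrm{SW}$ and $P$ be the expected welfare and the expected total payment in equilibrium. The equilibrium condition, \eqref{eq:value} and no-overbidding yield
\[
\mathrm{SW}-P\ge\frac{\lambda}{\Gamma}\OPT-\mu_1P-\mu_2\,\mathrm{SW}.
\]
Every bidder can bid $0$, so $0\le P\le\mathrm{SW}$. Thus $\kappa\cdot\mathrm{SW}\ge(\lambda/\Gamma)\OPT$. \qed

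\section{Composition with General XOS Functions}\label{sec:xos}

Let $r$ be the least integer $r\ge3$ with $r(\ln r-1)\ge4\ln N$. Note that $r=O(\log N/\log\log N)$.

\begin{theorem}\label{thm:xos}
Every XOS valuation has planning gap at most $16r^2(\log_2m+4)$. Every binary XOS valuation has planning gap at most $4r^2$.
\end{theorem}

\begin{corollary}
For weakly smooth single-item auctions with two-stage admission and XOS valuations, the price of anarchy is $O\bigl(\frac{\log^3m}{(\log\log m)^2}\bigr)\cdot\kappa/\lambda$. For binary XOS valuations it is $O\bigl((\frac{\log m}{\log\log m})^2\bigr)\cdot\kappa/\lambda$.
\end{corollary}

An \emph{element} is a pair $\xi=(j,x)$ with $x\neq\bot$. We identify an outcome vector with its set of elements. A \emph{partial plan} is a random vector $Y$, independent of $R$, with $\Pr[\xi\in Y^R]\le\Pr[\xi\in X]$ for every element $\xi$. It can be completed to a plan by randomly filling coordinates that equal $\bot$. This does not decrease an XOS value, so it suffices to construct partial plans.

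The next lemma is the core of the argument. It is proved in Appendix~\ref{app:pin}.

\begin{lemma}\label{lem:pin}
Let $(R,X)$ be a target, and let $T\subseteq X$ be a random subset. Let $\varphi(y)$ be the maximum of $|y\cap T_0|$ over all $T_0$ in the support of $T$. Then some partial plan satisfies $\E[\varphi(Y^R)]\ge\E|T|/(4r^2)$.
\end{lemma}

\paragraph{Proof of Theorem~\ref{thm:xos}.}
Fix a target, and let $\nu=\E[v(X)]>0$. Give each element of $X$ its weight in a clause that is tight at $X$. If $v$ is binary, let $T$ consist of the elements of weight $1$. Then $v\ge\varphi$ and $\E|T|=\nu$, so Lemma~\ref{lem:pin} gives the claim.

In general, the elements of weight below $\nu/(4m)$ contribute at most $\nu/4$ to $\nu$. Suppose first that the set $T$ of elements of weight above $2\nu$ contributes at least $\nu/4$. We have $\E|T|\le1/2$. Choose the coordinates of $Y$ independently, with $\Pr[\xi\in Y^R]=\Pr[\xi\in T]$. Then $Y^R=\{\xi\}$ with probability at least $\Pr[\xi\in T]/2$. Since $v(\{\xi\})$ is at least the weight of $\xi$ in any clause, $\E[v(Y^R)]\ge\nu/8$.

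Otherwise the weights in $[\nu/(4m),2\nu]$ contribute at least $\nu/2$. This range is covered by at most $\log_2m+4$ intervals of the form $[\tau,2\tau)$. For one of them, the set $T$ of elements with weights in the interval satisfies $\tau\,\E|T|\ge\nu/(4(\log_2m+4))$. As $v\ge\tau\varphi$, Lemma~\ref{lem:pin} finishes the proof. \qed

\medskip
For general mechanisms, the bound has to depend on $N$. Take one bidder and admission probabilities $1/\sqrt m$. Let each mechanism give her a label of her choice, where a label is a set $I\subseteq[m]$ with $|I|\le2\sqrt m$. Let $v(y)=\max_I|\{j\in I:y_j=I\}|$. Then $\OPT=\Omega(\sqrt m)$. An oblivious bid earns the maximum of at most $m$ binomial variables with mean at most $2$, which is $O(\log m)$ in expectation.

\section{A Lower Bound for XOS Functions}\label{sec:lower}

We now turn to item bidding, where each mechanism gives its item to at most one bidder. The next result does not use the equilibrium condition. It therefore applies to every oblivious equilibrium and to every round of oblivious learning.

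\begin{theorem}\label{thm:lower}
Consider independent or everybody-or-nobody admission. For every large $m$ there is an instance with $m$ items and XOS valuations in which, for any single-item auctions, every oblivious bid profile has expected welfare at most $O\bigl((\frac{\log\log m}{\log m})^3\bigr)\cdot\OPT$. For binary XOS valuations, the same holds with exponent $2$.
\end{theorem}

Let $k$ be a large prime, $q=k^{-5}$ and $s=\lfloor k^2/20\rfloor$. In the following two lemmas, $R$ contains each vertex or item independently with probability $q$. They are proved in Appendices~\ref{app:graph} and~\ref{app:levels}.

The first lemma gives a graph in which $R$ is likely to contain a large clique, but no small set fixed in advance captures much of one. Let $\omega(S)$ be the minimum of $s$ and the size of a largest clique in $S$. This is a binary XOS function.

\begin{lemma}\label{lem:graph}
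There is a graph on a vertex set $V$ with $k^k/2\le|V|\le2k^k$ such that
\begin{enumerate}
\item[(a)] $\Pr[\omega(R)=s]\ge1/3$, and
\item[(b)] $\E[(\omega(S\cap R)-52)^+]\le q|S|/k^4$ for every $S\subseteq V$.
\end{enumerate}
\end{lemma}

The second lemma gains another factor of $k$ from weights. Put $B_\sigma=k^{4\sigma}$, $H=k^k$ and $L=H|V|$. The items form levels $\sigma=1,\dots,k$, and level $\sigma$ has $B_\sigma L$ items. Let $S_\sigma$ be the part of a set $S$ in level $\sigma$, and let $\|S\|=\sum_\sigma|S_\sigma|/B_\sigma$.

\begin{lemma}\label{lem:levels}
There are an XOS valuation $v$ and a choice of $T=T(R)\subseteq R$ such that
\begin{enumerate}
\item[(a)] $|T_\sigma|\le sB_\sigma$ for all $\sigma$, $\E\|T\|\ge ks/3$, and $v(T')\ge\|T'\|$ for all $T'\subseteq T$;
\item[(b)] $\E[v(S\cap R)]\le106\,(1+2q\|S\|/k^3)$ for every set $S$ of items.
\end{enumerate}
\end{lemma}

\paragraph{Proof of Theorem~\ref{thm:lower}.}
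There are at most $4k^{6k}$ items. We take the largest prime $k$ with $4k^{6k}\le m$, so that $k=\Theta(\log m/\log\log m)$, and we pad with worthless items. Let $g_j=g$ and $c_{i,j}=q/g$, where $g=1$ or $g=q$ according to the model. There are $n=\lfloor gL/(4s)\rfloor\ge gL/(8s)$ bidders. Bidder $i$ has valuation $v\circ\pi_i$, where $\pi_i$ is a permutation of the items that preserves the levels.

Fix an oblivious bid profile. Let $S_i$ be the set of items that $i$ would win if she were admitted. It is determined by $b$ and $C_{-i}$, so it is independent of $R_i$. Bidder $i$ wins $S_i\cap R_i$. These sets are disjoint and consist of open items, so
\[
\sum_iq\,\E\|S_i\|=\E\sum_i\|S_i\cap R_i\|\le kgL\le8ksn\le k^3n.
\]
By Lemma~\ref{lem:levels}(b), the expected welfare is at most $318n$, for every choice of the $\pi_i$.

To bound $\OPT$, draw the $\pi_i$ independently and uniformly, and let $T_i=\pi_i^{-1}(T(\pi_i(R_i)))\subseteq R_i$. By Chebyshev's inequality, with probability $1-o(1)$ every level $\sigma$ has at least $gB_\sigma L/2$ open items. Condition on such a set of open items. The $T_i$ are then independent. By symmetry, each open item lies in $T_i$ with probability at most $2s/(gL)\le1/(2n)$.

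Give bidder $i$ the items of $T_i$ that lie in no other $T_{i'}$. She keeps each of them with probability at least $1/2$. Since $\|T_i\|\le ks$ always holds, Lemma~\ref{lem:levels}(a) gives expected welfare at least $\frac n2ks(\frac13-o(1))\ge nks/7$. So $\OPT\ge nks/7$ for some choice of the permutations, and the ratio is $\Omega(k^3)$.

For the binary case, use a single level with $B_1=H=1$ and $v=\omega$. Let $T$ be an $s$-clique in $R$ if there is one, and empty otherwise. With Lemma~\ref{lem:graph} in place of Lemma~\ref{lem:levels}, the same argument gives welfare at most $52n+gL/k^4\le53n$ and $\OPT\ge ns/7$. \qed

\medskip
Finally, our upper bounds need admissions to be independent across mechanisms.

\begin{proposition}
If the sets $R_i$ are independent but otherwise arbitrary, then oblivious bidding can lose a factor of $\Omega(\sqrt m)$ with unit-demand valuations, for any single-item auctions.
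\end{proposition}

\begin{proof}
Take $m\ge4$ bidders, each with value $1$ for every nonempty set. With probability $\delta=m^{-1/2}$, the set $R_i$ contains all items. Otherwise it is a single uniformly random item. Each item is the only item of some bidder with probability at least $1-\e^{-1/2}$, so $\OPT=\Omega(m)$.

Define $S_i$ as in the previous proof. It is again independent of $R_i$, so $\delta\sum_i\E|S_i|\le m$. The expected welfare is at most $\sum_i(\delta+\E|S_i|/m)\le2\sqrt m$. \qed
\end{proof}

\section{Conclusion}

Under two-stage admission, oblivious bidding costs at most the planning gap on top of the usual smoothness bound. The worst-case cost is $\e/(\e-1)$ for lattice-submodular valuations. For item bidding it is $\Theta((\log m/\log\log m)^2)$ with binary XOS valuations and $\log^{3-o(1)}m$ with general XOS valuations.

Two questions remain open. Our bounds for general XOS valuations differ by a factor of $\log\log m$. We also do not know whether a bound linear in $1/\lambda$ holds when some bidders observe which mechanisms are open.

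\appendix
\section{Missing Proofs}

\subsection{Proof of Lemma~\ref{lem:pin}}\label{app:pin}

Put $s=\E|T|$ and $\delta=1/r^2$. If $s<\e r^2$, choose the coordinates of $Y$ independently, with $\Pr[\xi\in Y^R]=\Pr[\xi\in T]$. Then
\[
\E[\varphi(Y^R)]\ge\Pr[Y^R\ne\emptyset]\ge1-\e^{-s}\ge\frac{s}{1+s}\ge\frac{s}{4r^2}.
\]
From now on, assume $\delta s\ge\e$.

Given $(R,X,T)$, let $U^1,\dots,U^r$ be independent subsets of $T$, each keeping every element independently with probability $\delta$. Let $x^t_\xi=\Pr[\xi\in T\mid U^1,\dots,U^t]$ and
\[
\Phi_t=\sum_\xi\E\bigl[x^t_\xi\ln(1/x^t_\xi)\bigr]\ge0.
\]
By concavity, $\Phi_0\le s\ln(N/s)\le s\ln N$. So some $t\in\{0,\dots,r-1\}$ satisfies
\[
\Phi_t-\Phi_{t+1}\le\frac{s\ln N}{r}\le\frac{s(\ln r-1)}4.
\]
Write $Z=(U^1,\dots,U^t)$, $U=U^{t+1}$, $x=x^t$, $x'=x^{t+1}$ and $\rho_j=\Pr[j\in R\mid Z]$. We first show that $U$ says little about $T$ beyond $Z$, and that $Z$ says little about $R$.

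Let $\psi(a,b)=a\ln(a/b)-a+b$. This function is nonnegative, and it is at least $a(\ln r-1)$ when $a>rb$. Since $\E[x'_\xi\mid Z]=x_\xi$, we have $\sum_\xi\E[\psi(x'_\xi,x_\xi)]=\Phi_t-\Phi_{t+1}$. Hence
\begin{equation}\label{eq:bad1}
\sum_\xi\E\bigl[x'_\xi\,\mathbf 1\{x'_\xi>rx_\xi\}\bigr]\le s/4.
\end{equation}

Write $\mathbf H$ for entropy and $\mathbf I$ for mutual information. A Bernoulli variable with mean $a$ has entropy at most $a\ln(\e/a)$. By subadditivity and concavity, $\mathbf H(U^1)\le\delta s\ln(\e N/(\delta s))\le\delta s\ln N$. The relative entropy between Bernoulli variables with means $\rho_j$ and $q_j$ is $\psi(\rho_j,q_j)+\psi(1-\rho_j,1-q_j)$. The coordinates of $R$ are independent, so
\[
\sum_j\E[\psi(\rho_j,q_j)]\le\sum_j\mathbf I(\mathbf 1\{j\in R\};Z)\le\mathbf I(R;Z)\le\mathbf H(Z)\le\frac{s\ln N}{r}.
\]
Let $j(\xi)$ be the mechanism of element $\xi$. We have $\sum_{\xi:j(\xi)=j}x_\xi\le\rho_j$. Using $\E[x'_\xi\mid Z]=x_\xi$ once more,
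\begin{equation}\label{eq:bad2}
\sum_\xi\E\bigl[x'_\xi\,\mathbf 1\{\rho_{j(\xi)}>rq_{j(\xi)}\}\bigr]\le\sum_j\E\bigl[\rho_j\mathbf 1\{\rho_j>rq_j\}\bigr]\le s/4.
\end{equation}

We now define $Y$. Draw $Z$ from a simulated copy of the target, independently of the actual set $R$. Then, independently for each $j$, choose element $\xi$ of mechanism $j$ with probability $x_\xi/\max(q_j,\rho_j)$. Choose $\bot$ with the remaining probability. Given $Z$, the vector $\hat Y=Y^R$ has independent coordinates, and it contains $\xi$ with probability
\[
\theta_\xi=\frac{q_j\,x_\xi}{\max(q_j,\rho_j)}\le x_\xi,\qquad j=j(\xi).
\]
Since $\E[x_\xi]=\Pr[\xi\in T]$, this makes $Y$ a partial plan.

To bound $\E[\varphi(\hat Y)]$, we couple $\hat Y$ with $U$ given $Z$, one mechanism at a time. Given $Z$ and the earlier coordinates $U_{<j}$, the set $U$ contains element $\xi$ of mechanism $j$ with probability $\delta y_\xi$, where
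\[
y_\xi=\Pr[\xi\in T\mid Z,U_{<j}]=\E[x'_\xi\mid Z,U_{<j}].
\]
Draw $U_j$ from this law and $\hat Y_j$ from $\theta$, so that both equal $\xi$ with probability $\min(\delta y_\xi,\theta_\xi)$. Then $(Z,U)$ and $(Z,\hat Y)$ both have their correct laws.

The set $U$ is contained in a member of the support of $T$, so $\varphi(\hat Y)\ge|\hat Y\cap U|$. As $\theta$ is a function of $Z$, Jensen's inequality gives
\[
\E[\varphi(\hat Y)]\ge\sum_\xi\E[\min(\delta y_\xi,\theta_\xi)]\ge\sum_\xi\E[\min(\delta x'_\xi,\theta_\xi)].
\]
If $x'_\xi\le rx_\xi$ and $\rho_{j(\xi)}\le rq_{j(\xi)}$, then $\theta_\xi\ge x_\xi/r\ge\delta x'_\xi$. Moreover, $\sum_\xi\E[x'_\xi]=s$. By~\eqref{eq:bad1} and~\eqref{eq:bad2}, the last sum is at least $\delta s/2$. \qed

\subsection{Proof of Lemma~\ref{lem:graph}}\label{app:graph}

Let $\Omega=\mathbb F_k^k\times\mathbb F_k^k$. Call $(x,y)$ and $(x',y')$ \emph{orthogonal} if $x\cdot y'-x'\cdot y=0$. This bilinear form is nondegenerate. Put each vector of $\Omega$ into $V$ independently with probability $k^{-k}$, and join distinct orthogonal vectors by an edge. With probability $1-o(1)$, the size of $V$ is as claimed and $0\notin V$.

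\paragraph{Sparsity.}
Let $\eta=k^{-1/2}$. We show that the following holds with probability $1-o(1)$.
\begin{quote}
$(*)$ Every $K\subseteq V$ with $|K|\ge k^4$ has a vertex with at most $\eta|K|$ neighbors in $K$.
\end{quote}

Consider positive weights $w$ on $\Omega\setminus\{0\}$ with sum at most $1$. Call $z$ \emph{light} if $w(z)<k^{-k}$, and \emph{heavy} otherwise. Let $\ell(u)$ be the total weight of the light vectors orthogonal to $u$.

For uniform $u\in\Omega$, orthogonality to a line through the origin has probability $1/k$. These events are pairwise independent for distinct lines. Each line has $k-1$ nonzero vectors. So $\E[\ell(u)]\le1/k\le\eta/32$, and by Cauchy--Schwarz,
\[
\mathrm{Var}[\ell(u)]\le\sum_{z\text{ light}}w(z)^2\le k^{-k}.
\]
Let $Q(w)$ consist of the heavy vectors and of all $u$ with $\ell(u)\ge\eta/16$. By Chebyshev's inequality, $|Q(w)|\le k^k+1024k^{k+1}\le1025k^{k+1}$.

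An \emph{update} with a vector $u\notin Q(w)$ doubles the weights of the light vectors orthogonal to $u$, and then divides all weights by $1+\eta/16$. The sum stays at most $1$. Start from $w\equiv k^{-2k}$. Call $Q(w)$ a \emph{container} if $w$ can be reached by at most $8k^{3/2}\ln k$ updates.

There are $\exp(o(k^3))$ containers, and they do not depend on $V$. Each contains at least $k^3$ vectors of $V$ with probability at most $(1025\e/k^2)^{k^3}\le\e^{-k^3}$. So with probability $1-o(1)$, all containers contain fewer than $k^3$ vectors of $V$.

Suppose that every vertex of a nonempty set $K\subseteq V$ has more than $\eta|K|$ neighbors in $K$. As long as $|K\cap Q(w)|<\eta|K|/2$, update with any $u\in K\setminus Q(w)$. This vector has at least $\eta|K|/2$ light neighbors in $K$. Hence the average of $\ln w$ over $K$ grows by at least $\frac\eta2\ln2-\frac\eta{16}\ge\frac\eta4$.

The average starts at $-2k\ln k$ and is never positive. So the process stops after at most $8k^{3/2}\ln k$ updates, at a container that holds at least $\eta|K|/2$ vertices of $K$. Thus $|K|<2k^3/\eta<k^4$, which proves $(*)$.

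\paragraph{Property (b).}
Assume $(*)$. If $|S|>k^{11}$, then $q|S|/k^4>s$ and there is nothing to prove. So let $|S|\le k^{11}$.

By repeatedly removing a vertex of minimum degree, any set of size at most $d$ can be ordered so that each vertex has at most $\max(k^4,\eta d)$ later neighbors. Choose the first vertex of a clique in this order, and recurse on its later neighbors. This shows that $S$ contains at most $|S|\prod_{t=1}^{52}\max(k^4,k^{11-t/2})$ cliques of size $53$. The expected number of them in $R$ is at most
\[
q|S|\prod_{t=1}^{52}\max(k^{-1},k^{6-t/2})=q|S|\,k^{31.5-38}\le q|S|\,k^{-6}.
\]
Since $\omega\le s\le k^2$, property (b) follows.

\paragraph{Property (a).}
Over the choice of both $V$ and $R$, each vector lies in $R$ independently with probability $\theta=qk^{-k}$. For a symmetric $k\times k$ matrix $M$, the $k^k$ vectors of $\Lambda_M=\{(x,Mx):x\in\mathbb F_k^k\}$ are pairwise orthogonal. Let $F$ count the pairs $(M,I)$ with $I\subseteq\Lambda_M\cap R$ and $|I|=s$. Then
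\[
\E[F^2]/\E[F]^2=\E\bigl[\theta^{-|I\cap I'|}\bigr],
\]
where $(M,I)$ and $(M',I')$ are independent and uniform among the pairs with $I\subseteq\Lambda_M$ and $|I|=s$.

Condition on $M$ and $M'$, and let $d$ be the rank of $M-M'$. A fraction $k^{-d}$ of $\Lambda_M$ lies in $\Lambda_{M'}$. So the expected number of $t$-subsets of $I\cap I'$ is at most $\binom st(k^{-d}\cdot s/k^k)^t$. Therefore
\[
\E\bigl[\theta^{-|I\cap I'|}\mid M,M'\bigr]\le\sum_t\binom st\Bigl(\frac{sk^{-d}}{q}\Bigr)^t\le(1+k^{7-d})^s.
\]
For $d\ge9$ this is at most $\e^{1/20}$. For $d\le8$ it is at most $k^{8s}\le k^{0.4k^2}$. At most $k^{16k}$ matrices have rank at most $8$, and $M-M'$ is uniform among at least $k^{k^2/2}$ matrices. Hence $\E[F^2]/\E[F]^2\le\e^{1/20}+o(1)\le2$, and $\Pr[F>0]\ge1/2$.

The other requirements on $V$ fail with probability $o(1)$. So some $V$ meets them and also satisfies (a). \qed

\subsection{Proof of Lemma~\ref{lem:levels}}\label{app:levels}

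Divide level $\sigma$ into $B_\sigma$ \emph{blocks}, each consisting of $H$ copies of the graph from Lemma~\ref{lem:graph}. An \emph{assignment} gives every block a clique of that graph with at most $s$ vertices, possibly empty. Its \emph{$\sigma$-prefix} is its restriction to the levels below $\sigma$.

Each $\sigma$-prefix \emph{selects} one copy in every block of level $\sigma$, by a rule that we fix below. An assignment defines a clause. In each block of level $\sigma$, place the assigned clique in the copy selected by the $\sigma$-prefix, and give its items weight $1/B_\sigma$. Let $v$ be the maximum of these clauses.

\paragraph{Property (a).}
Go through the levels in increasing order. In each block, assign an $s$-clique that lies in $R$ within the selected copy if there is one, and assign the empty clique otherwise. The selected copies depend only on earlier levels, so each block succeeds with probability at least $1/3$. Let $T$ be the union of the chosen cliques. The clause of this assignment shows that $v(T')\ge\|T'\|$ for all $T'\subseteq T$.

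\paragraph{The Selection Rule.}
Call a $\sigma$-prefix \emph{rich} for a set $\mathcal S$ of copies in level $\sigma$ if it selects at least $B_\sigma/k$ members of $\mathcal S$. We claim that there is a rule under which every $\mathcal S$ with $|\mathcal S|\le k^8B_\sigma$ has fewer than $k^{10}$ rich prefixes.

Fix $\sigma$, write $B=B_\sigma$, and make all selections independently and uniformly. The graph has at most $(|V|+1)^s\le k^{k^3}$ cliques of size at most $s$, and the earlier levels have at most $2B/k^4$ blocks. So there are at most $k^{2B/k}$ prefixes, and at most $k^{2k^9B}$ families of $k^{10}$ prefixes. There are at most $(BH+1)^{k^8B}\le k^{6k^9B}$ sets $\mathcal S$.

For a fixed family and a fixed $\mathcal S$, the number of selections in $\mathcal S$ is a sum of independent indicators with mean at most $k^{18-k}B$. If all prefixes of the family are rich, this number is at least $k^9B$. By the Chernoff bound, that has probability at most $(\e k^{9-k})^{k^9B}\le k^{(10-k)k^9B}$. The union bound gives failure probability at most $k^{(18-k)k^9B}<1$, which proves the claim.

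\paragraph{Property (b).}
First let $q\|S\|\le k^3$, so that $|S_\sigma|\le k^8B_\sigma$ for all $\sigma$. Call a $\sigma$-prefix rich if it is rich for the set of copies in level $\sigma$ that meet $S$. Over all levels there are at most $k^{11}$ rich prefixes, and they do not depend on $R$.

A $\sigma$-prefix determines the clause on the levels below $\sigma$. Let $\Delta_1$ be the largest value that $R$ receives from such a partial clause of a rich prefix, or $0$ if there is none. Each of these values is a sum of independent terms in $[0,k^{-4}]$, and its mean is at most $ksq\le k^{-2}$. Multiplied by $k^4$, it has exponential moment at most $\exp((\e-1)k^2)$. Hence
\[
\E[\Delta_1]\le k^{-4}(11\ln k+2k^2)\le1.
\]
Also let
\[
\Delta_2=\sum_\sigma\frac1{B_\sigma}\sum_{\text{copies $V'$ in level }\sigma}\bigl(\omega(S\cap R\cap V')-52\bigr)^+.
\]
By Lemma~\ref{lem:graph}(b), $\E[\Delta_2]\le q\|S\|/k^4\le1$.

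Now take any assignment. Let $\sigma^*$ be the last level at which its prefix is rich, with $\sigma^*=0$ if there is none. We bound the value of its clause on $S\cap R$.

The levels below $\sigma^*$ contribute at most $\Delta_1$. Apart from terms counted in $\Delta_2$, a block of level $\sigma$ contributes at most $52/B_\sigma$, and it contributes only if its selected copy meets $S$. So level $\sigma^*$ adds at most $52$, and each later level adds at most $52/k$. Thus $v(S\cap R)\le\Delta_1+\Delta_2+104$, and $\E[v(S\cap R)]\le106$.

An arbitrary set $S$ can be split greedily into at most $1+2q\|S\|/k^3$ parts $S'$ with $q\|S'\|\le k^3$. Since XOS functions are subadditive, property (b) follows. \qed

\end{document}
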